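# Asymptotic Analysis of MAP Estimation without Replica Symmetry and Applications to Compressed Sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming replica symmetry, Rangan, Fletcher and Goyal predicted that a postulated maximum a posteriori (MAP) estimate from random linear measurements decouples into scalar MAP estimates in Gaussian noise. This paper proves a decoupling theorem that requires neither replica symmetry nor convexity. The cost function may be discontinuous and the measurement matrix non-Gaussian. The predicted scalar estimator and both predicted fixed-point equations remain valid, but the Gaussian noise must be replaced by the endpoint of a diffusion determined by an explicit scalar variational problem.

The theorem gives a necessary and sufficient condition for the replica symmetric formula. It also gives the exact asymptotics of zero norm-regularized estimation, for which the replica symmetric prediction fails at every positive noise level and regularization parameter.

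## I. Introduction

A standard way to recover $\mathbf x\in\mathbb R^n$ from noisy linear measurements $\mathbf y=\Phi\mathbf x+\mathbf w\in\mathbb R^m$ is to minimize

$$H(\boldsymbol\xi)=\frac1{2\gamma}\|\mathbf y-\Phi\boldsymbol\xi\|^2+\sum_{j=1}^n f(\xi_j),\qquad \boldsymbol\xi\in\mathcal X^n. \tag{1}$$

Following [1], we call a minimizer a *postulated MAP estimate*. Examples are lasso, best subset selection and maximum likelihood detection over a finite alphabet.

Building on [2], [3], the paper [1] predicted that for large random $\Phi$ each component of the estimate behaves like a scalar MAP estimate in Gaussian noise. The derivation assumes replica symmetry (RS), together with the existence and interchangeability of several limits. We remove these assumptions and determine what holds in their place.

- *Decoupling:* The optimal value of (1), the squared error and the empirical law of the estimate are given by a scalar problem on Wiener space, whether or not replica symmetry is broken.
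- *Unchanged equations:* Every limit is described by the scalar estimator and the two fixed-point equations of [1]. Only the law of the effective noise changes.
- *A sharp criterion:* The RS value is exact if and only if it is attained by a stable RS solution.

### A. Earlier Results and Contributions of this Work

For convex $f$, the prediction was proved for lasso by Bayati and Montanari [4] and for general costs by Thrampoulidis, Abbasi and Hassibi [5]. Non-Gaussian matrices are treated in [6].

The closest nonconvex result is that of Vilucchio *et al.* [7], which also allows nonquadratic losses. It proves the RS formula for Gaussian matrices when the scalar estimator is Lipschitz and a strict stability condition holds. See also [8], [9] for recent work on nonconvex estimators. The conditions of [7] exclude hard thresholding, finite alphabets and the phase of broken symmetry.

In that phase, Bereyhi, Müller and Schulz-Baldes [10] predicted decoupling with non-Gaussian noise by a non-rigorous replica calculation. To our knowledge, Theorem 1 is the first rigorous decoupling theorem for (1) that covers this phase.

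### B. Connections to Spin Glass Theory

Free energies have recently been found for Ising perceptrons and orthogonally invariant Ising models [12], [13], and for the Hopfield model [14]. For a binary alphabet, our formula for the optimal value is close to these results. For general product priors, Camilli *et al.* [15] prove one-sided bounds, which they match in a log-concave setting. We obtain matching bounds for the quadratic loss with a general cost and a planted signal, and we identify the law of the minimizer.

Several of our tools are borrowed. The lower bound uses Guerra's interpolation [16] in the Poisson form of [17], [15]. The upper bound uses the Aizenman–Sims–Starr scheme [18]. Both rely on Panchenko's ultrametricity theorem [19]. The scalar problem builds on the control representation of Auffinger and Chen [20] and on Mourrat's martingale form of the Parisi formula [21]. Universality uses Lindeberg's method [22] after large coordinates are separated, a device also used in [14].

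The steps particular to this paper are a comparison inequality for a single measurement (Lemma 6), which makes the two bounds meet, and the analysis of the scalar problem at zero temperature (Appendices C and G).

### C. Applications to Compressed Sensing

The authors of [1] warned that RS might fail for zero norm regularization, and a replica instability was found for noiseless measurements in [11]. We prove the failure and exhibit a visible symptom of it. The fraction of estimated components within $\epsilon$ of the threshold is $O(\epsilon^2\log(1/\epsilon))$, whereas RS predicts order $\epsilon$. This is an analogue of the pseudogap of local fields in spin glasses [23].

### D. Outline

Section II gives the model and Section III recalls the RS prediction. Section IV states the main theorem, and Section V applies it. Proofs are in the appendices, with an overview in Appendix B.

## II. Estimation Problem and Assumptions

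Let $\Phi=\mathbf A\mathbf S^{1/2}$ with $\mathbf S=\operatorname{diag}(s_1,\dots,s_n)$, and fix $\gamma>0$. We assume the following.

- (a) $n/m\to\beta\in(0,\infty)$.
- (b) The pairs $(x_j,s_j)$ are i.i.d. copies of a pair $(x,s)$ with $s>0$ and all moments finite.
- (c) $\mathbf w\sim\mathcal N(0,\sigma_0^2I_m)$ with $\sigma_0>0$.
- (d) The variables $\sqrt m A_{ij}$ are i.i.d. from a fixed law with mean zero, variance one and all moments finite.
- (e) $\mathbf A$, $\mathbf w$ and $(\mathbf x,\mathbf S)$ are independent.

For a candidate $\boldsymbol\xi$, put
$$\mathbf v=\mathbf S^{1/2}(\boldsymbol\xi-\mathbf x),\qquad D_n(\boldsymbol\xi)=\sigma_0^2+\frac\beta n\|\mathbf v\|^2 .$$
The residual in (1) is then $\mathbf w-\mathbf A\mathbf v$. "With high probability" (w.h.p.) means with probability tending to one. We use freely that $\|\mathbf A\|\to1+\sqrt\beta$ and that, for $\beta<1$, the least singular value tends to $1-\sqrt\beta$ [24]. Throughout, $N$ denotes a standard Gaussian variable.

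## III. Review of the Replica Symmetric Decoupling Property

The scalar MAP estimator is
$$\eta(z;\lambda)=\operatorname*{arg\,min}_{\xi\in\mathcal X}\Big[\frac{(z-\xi)^2}{2\lambda}+f(\xi)\Big].$$
It is nondecreasing in $z$, so it is single-valued and differentiable at almost every $z$. We write $\eta'$ for this pointwise derivative.

The prediction of [1] is that $(x_j,s_j,\hat x_j)$ converges in law to $(x,s,\hat X)$, where
$$\hat X=\eta(z;\gamma_p/s),\qquad z=x+\sigma N/\sqrt s, \tag{2}$$
and the effective noise levels satisfy
$$\sigma^2=\sigma_0^2+\beta\,\mathbf E[s(\hat X-x)^2], \tag{3a}$$
$$\gamma_p=\gamma+\beta\gamma_p\,\mathbf E[\eta'(z;\gamma_p/s)]. \tag{3b}$$
In [1], the quantity $\lambda\eta'(z;\lambda)$ appears as the reciprocal curvature of the scalar objective.

We call $\hat X$ an *RS solution* if it satisfies (2) and (3). It is *stable* if $\eta(\cdot\,;\gamma_p/s)$ is locally absolutely continuous for almost every $s$ and
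$$\beta\,\mathbf E[\eta'(z;\gamma_p/s)^2]\le1. \tag{4}$$
This is the de Almeida–Thouless condition [25] for the present problem.

## IV. Analysis of Postulated MAP Estimators without Replica Symmetry

### A. The Scalar Problem

Let $(W_t)_{t\le1}$ be a Brownian motion and $U$ a uniform variable, independent of each other and of $(x,s)$. Let $\mathcal F_t$ be generated by the *type* $(x,s,U)$ and by $W$ up to time $t$. The variable $U$ serves only for randomization.

A *scalar estimate* is an $\mathcal F_1$-measurable $\hat X\in\mathcal X$ with $\mathbf Ef(\hat X)<\infty$ and $V=\sqrt s(\hat X-x)\in L^2$. Put
$$M_t=\mathbf E[V\mid\mathcal F_t],\qquad D(\hat X)=\sigma_0^2+\beta\,\mathbf EV^2 .$$

The number $1/\gamma_p$ is now replaced by a function. A *profile* is either the zero function or a continuous $a:[0,1]\to(0,\infty)$ such that $1/a$ is concave and nonincreasing. Let $\mathcal A$ be the set of profiles bounded by $1/\gamma$. Define
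$$\|V\|_a^2=a(1)\mathbf EV^2-\int_0^1\mathbf EM_t^2\,da(t)=a(0)\mathbf EV^2+\int_0^1\mathbf E(V-M_t)^2\,da(t)$$
and, for $T>0$,
$$
\begin{aligned}
J(\hat X;T,a)={}&\mathbf Ef(\hat X)+\frac12\|V\|_a^2-\sqrt T\,\mathbf E\Big[V\int_0^1a\,dW\Big]\\
&+\frac1{2\beta}\Big[\sigma_0^2a(0)+T\int_0^1(a-\gamma a^2)\,dt\Big].
\end{aligned}\tag{5}
$$
Up to terms not involving $\hat X$, this is $\mathbf Ef(\hat X)+\frac12\|V-\sqrt TW_1\|_a^2$. For constant $a=1/\gamma_p$, it is therefore the objective of the scalar estimator (2).

The scalar problem is
$$\mathcal E_*=\inf_{\hat X}\mathcal P(\hat X),\qquad \mathcal P(\hat X)=\max_{a\in\mathcal A}J(\hat X;D(\hat X),a). \tag{6}$$
The maximizing $a$ exists and is unique (Appendix B). We call it the profile of $\hat X$.

### B. Decoupling

**Assumption 1.** The set $\mathcal X\subseteq\mathbb R$ is closed and nonempty, and $f:\mathcal X\to[0,\infty)$ is lower semicontinuous.

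**Assumption 2.** The estimate $\hat{\mathbf x}$ satisfies $(H(\hat{\mathbf x})-\inf H)/n\to0$ in probability, and $D_n(\hat{\mathbf x})\le C_0$ w.h.p. for some constant $C_0$.

**Assumption 3.** $\mathcal E_*>\inf f$.

Assumption 2 says that the estimate is asymptotically optimal and its error does not diverge. Assumption 3 excludes fitting the data at no cost, as when $f=0$ on a large interval and $\beta>1$. Both are verified under simple conditions in Section V-A.

Let $\pi_n$ be the empirical law of $(x_j,s_j,\hat x_j,f(\hat x_j))$, $j\le n$. Let $\pi(\hat X)$ be the law of $(x,s,\hat X,f(\hat X))$, and let $d$ metrize weak convergence.

**Theorem 1 (Postulated MAP Decoupling Property).** *Under Assumptions 1 and 2:*

*(a) $\inf H/n\to\mathcal E_*$ in probability.*

*If Assumption 3 also holds, then:*

*(b) The set $\mathcal M$ of minimizers in (6) is nonempty, distinct minimizers have distinct values of $D$, and*
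$$\inf_{\hat X\in\mathcal M}\Big\{d(\pi_n,\pi(\hat X))+|D_n(\hat{\mathbf x})-D(\hat X)|\Big\}\to0\quad\text{in probability}.$$

*(c) Let $\hat X\in\mathcal M$ have profile $a$. Then $a>0$. With $\sigma^2=D(\hat X)$ and $\gamma_p=1/a(1)$, the estimate $\hat X$ is the unique minimizer of $J(\cdot\,;\sigma^2,a)$, and*
$$\hat X=\eta(z;\gamma_p/s),\qquad z=x+\gamma_p\Big[\frac{\sigma}{\sqrt s}\int_0^1a\,dW+\int_0^1\mathbf E[\hat X-x\mid\mathcal F_t]\,da(t)\Big]. \tag{7}$$
*Given $(x,s)$, the variable $z$ has a density.*

*(d) With this $z$, the fixed-point equations (3a), (3b) and the inequality (4) hold.*

*Proof:* See Appendices A–G. ∎

For a constant profile, (7) reduces to (2). If $\mathcal M$ has one element and ties in (1) are broken symmetrically, exchangeability gives convergence in law of each $(x_j,s_j,\hat x_j)$, as formulated in [1].

We do not claim that $\mathcal M$ always has one element. However, no smaller set can serve in (b): by Lemma 3(i), every element of $\mathcal M$ is the limit of some estimate satisfying Assumption 2.

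## V. Analysis of Compressed Sensing

The results of this section are proved in Appendix H.

### A. Verification of the Assumptions

**Proposition 1.** *Under Assumption 1, every asymptotically optimal estimate satisfies Assumption 2 in each of these cases:*

- *(i) $\mathcal X$ is bounded, or $f(\xi)\to\infty$ as $|\xi|\to\infty$;*
- *(ii) $\beta<1$;*
- *(iii) $\mathcal X=\mathbb R$, $f(\xi)=\mathbf 1\{\xi\ne0\}$, $\beta>1$ and $\mathbf A$ is Gaussian.*

*Assumption 3 holds if $f$ has a finite nonempty set of minimizers and stays bounded away from its minimum outside each neighborhood of that set.*

Condition (i) is weaker than the growth condition $f(\xi)/\log|\xi|\to\infty$ of [1]. In particular, Theorem 1 applies at all parameter values to every cost $|\xi|^q$ with $q>0$ and to every finite alphabet.

### B. Validity of the Replica Symmetric Prediction

Let $\mathcal E_{\rm RS}\le\mathcal E_*$ be the value of (6) with $a$ restricted to constants. Maximizing over the constant gives
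$$\mathcal E_{\rm RS}=\inf_{\hat X}\Big\{\mathbf Ef(\hat X)+\frac1{2\beta\gamma}\Big(\sqrt{D(\hat X)}-\beta\,\mathbf E[VW_1]\Big)_+^2\Big\}.$$
We regard RS solutions as scalar estimates by taking $N=W_1$.

**Corollary 1.** *Under Assumptions 1–3, an element of $\mathcal M$ has a constant profile if and only if it is a stable RS solution. Moreover, $\mathcal E_*=\mathcal E_{\rm RS}$ if and only if $\mathcal E_{\rm RS}$ is attained by a stable RS solution. In that case every element of $\mathcal M$ is a stable RS solution.*

For the quadratic loss, this extends the sufficient condition of [7] to non-Gaussian matrices and to equality in (4), and it proves the converse.

### C. Zero Norm-Regularized Estimation

Let $\mathcal X=\mathbb R$ and $f(\xi)=\mathbf 1\{\xi\neq0\}$. Then $\eta(\cdot\,;\gamma_p/s)$ is hard thresholding at $\sqrt{2\gamma_p/s}$. Since $\pi_n$ records $f(\hat x_j)$, Theorem 1 also describes support recovery.

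**Corollary 2.** *Suppose that $\beta<1$, or that $\beta>1$ and $\mathbf A$ is Gaussian. For all $\gamma,\sigma_0>0$, Theorem 1 applies, no element of $\mathcal M$ has a constant profile, and $\mathcal E_*>\mathcal E_{\rm RS}$.*

*Furthermore, break ties symmetrically and let $(x,s,\hat X)$ be any subsequential limit in law of $(x_j,s_j,\hat x_j)$. If $\tau>0$ and $\Pr(0<\sqrt s|\hat X|<\tau)=0$, then*
$$\Pr\big(\tau\le\sqrt s|\hat X|\le\tau+\epsilon\big)=O\big(\epsilon^2\log(1/\epsilon)\big)\qquad(\epsilon\to0). \tag{8}$$
*Consequently, the limit is not of the form (2) for any $\sigma,\gamma_p>0$.*

## VI. Conclusions and Future Work

The scalar estimator and fixed-point equations of [1] survive replica symmetry breaking, with (7) replacing the Gaussian channel. Questions left open are the uniqueness of $\sigma^2$ for generic parameters, the numerical solution of (6), and the zero norm-regularized estimator at $\beta=1$ or with non-Gaussian matrices at $\beta>1$.

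## Appendix A. Review of Spin Glass Results

For an energy $\mathcal H$ and $u>0$, let $\Lambda=-u^{-1}\log\sum e^{-u\mathcal H}$. Brackets $\langle\cdot\rangle$ average over independent samples (replicas) from the Gibbs measure. On a set of $k$ points,
$$\min\mathcal H-u^{-1}\log k\le\Lambda\le\min\mathcal H .$$

A *row* is a term $\rho^2/(2\gamma)$ of the energy. Jensen's inequality and Chebyshev's association inequality give two estimates.

- **(R1)** Adding a row increases $\Lambda$ by an amount in $[0,\langle\rho^2\rangle/(2\gamma)]$, with the average taken before the addition.
- **(R2)** The Gibbs average of a nondecreasing function of the sum of some rows is at most its average with those rows deleted.

We quote three facts from [19].

**Fact 1** [19, Sec. 3.2]. Attach a unit vector $\mathbf e$ to each configuration. Multiply the Gibbs weights by
$$\exp\Big(n^{3/8}\sum_{k\ge1}2^{-k}\theta_kg_k(\mathbf e)\Big),$$
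where the $g_k$ are independent centered Gaussian processes with covariances $(\mathbf e\cdot\mathbf e')^k$. This changes $\mathbf E\Lambda$ by $o(n)$. Suppose that $\mathbf E|\Lambda-\mathbf E\Lambda|=O(\sqrt n)$ uniformly over $\theta_k\in[0,3]$. Then the overlaps $R_{ll'}=\mathbf e^l\cdot\mathbf e^{l'}$ asymptotically satisfy the Ghirlanda–Guerra identities:
$$\mathbf E\langle\phi R_{1,r+1}^k\rangle-\frac1r\mathbf E\langle\phi\rangle\mathbf E\langle R_{12}^k\rangle-\frac1r\sum_{l=2}^r\mathbf E\langle\phi R_{1l}^k\rangle\to0 .$$
Here $\phi$ is any bounded function of the overlaps of $r$ replicas, and convergence is in $L^1$ over independent uniform $\theta_k\in[1,2]$.

The proof in [19] is written for the hypercube, but it uses only convexity in $\theta_k$ and the constant variance of $g_k$. The same convexity argument shows that an extra factor $\exp(\theta_0n^{3/4}Y)$, with $Y$ bounded, forces $\mathbf E\langle|Y-\mathbf E\langle Y\rangle|\rangle\to0$ in the same sense. Given uniformly bounded functions $c_n(\theta)$, we can thus choose $\theta=\theta(n)$ so that all these errors vanish and $c_n(\theta(n))\ge\mathbf E_\theta c_n-o(1)$.

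**Fact 2** [19, Secs. 2.4–2.5]. Consider a weakly exchangeable positive semidefinite array with constant diagonal $T$ that satisfies the Ghirlanda–Guerra identities. Its entries are nonnegative. Let $\mu$ be the law of an off-diagonal entry, and let $\mu_k\to\mu$ be finitely supported in $[0,T]$. Then the off-diagonal array is the limit in law of the overlap arrays of the Ruelle cascades with overlap laws $\mu_k$.

For finitely supported $\mu$, write $\zeta(t)=u\mu([0,t])$ and let $t_{ll'}$ be the cascade overlaps. Let $k$ be continuous and nondecreasing with $k(0)=0$. A *field with covariance $k$* is a centered Gaussian field $h$ with variance $k(T)$ and covariance $k(t_{ll'})$ between distinct replicas. Any variance not carried by the leaves is integrated inside $\langle\cdot\rangle$.

**Fact 3** [19, Secs. 2.3, 4.1]. The quantity $\mathcal R_k[\Psi]=u^{-1}\mathbf E\log\langle e^{u\Psi(h)}\rangle$ is computed backward from time $T$. On each interval where $\zeta$ is constant, apply
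$$\Psi\mapsto\zeta^{-1}\log\mathbf E\exp\big(\zeta\Psi(\cdot+\sqrt{\Delta k}\,N)\big),$$
read as an expectation if $\zeta=0$, and finally evaluate at $0$. The same holds for vector fields. Thus $\mathcal R$ is monotone, and additive over independent fields.

After tilting by $e^{u\Psi(h)}$, the law of $t_{12}$ is still $\mu$. Given $t_{12}$, the two field paths follow the Gaussian transitions tilted as in the recursion. They agree until $t_{12}$ and are conditionally independent afterward. If $\mu(\{0\})>0$, the variance of $\log\langle e^{u\Psi(h)}\rangle$ is bounded in terms of $\mu$ alone.

These formulas transfer to limits as follows. If the covariance arrays of conditionally Gaussian fields converge in law, then Gibbs averages of bounded continuous functions of the fields and overlaps converge jointly in law, because their moments do. Unbounded functions, ratios and logarithms then require only uniform integrability, which (R1) and (R2) will supply.

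For any law $\mu$ on $[0,T]$, put
$$\Gamma_\mu(t)=\gamma+\int_t^T\zeta,\qquad p_\mu(t)=\int_0^t\Gamma_\mu^{-2}.$$
Both are continuous in $\mu$, uniformly in $t$.

**Lemma 1.** *Let $\rho$ be a cascade field with covariance $k(t)=t$. Then*
$$\mathcal R_k[-\rho^2/(2\gamma)]=-\frac12\int_0^T\frac{dt}{\Gamma_\mu}.$$
*Under the tilted measure, $\mathbf E[\rho^1\rho^2\mid t_{12}]=\gamma^2p_\mu(t_{12})$ and $\mathbf E(\rho^1)^2=\gamma^2p_\mu(T)$.*

*Proof:* A step of length $\Delta$ maps $-h^2/(2\Gamma)$ to
$$-\frac{h^2}{2(\Gamma+\zeta\Delta)}-\frac1{2\zeta}\log\Big(1+\frac{\zeta\Delta}\Gamma\Big).$$
Summing the constants gives the first claim. Under the tilted transitions, $h/\Gamma_\mu$ is a martingale with increment variance $\Delta/(\Gamma(\Gamma+\zeta\Delta))=\Delta p_\mu$. Its final value is $\rho/\gamma$. ∎

## Appendix B. Proof Overview

We begin with four elementary properties of (5).

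**(P1)** The set $\mathcal A$ is convex, since the harmonic mean of positive concave functions is concave. Profiles are convex and satisfy $a(t)\le a(0)/(1-t)$. Hence $\mathcal A$ is compact under locally uniform convergence on $[0,1)$, with limits extended continuously to $1$. The function $q(t)=\mathbf EM_t^2$ is continuous and
$$\|V\|_a^2=a(0)q(0)+\int a\,dq .$$
So $J$ is continuous and strictly concave in $a\in\mathcal A$.

**(P2)** For $a\in\mathcal A$ and $D=D(\hat X)$, Cauchy–Schwarz gives
$$|J(\hat X;T,a)-J(\hat X;D,a)|\le L|T-D|,\qquad L=\frac1{\gamma\sqrt\beta}+\frac1{8\beta\gamma}.$$

**(P3)** Fix points $\xi_1,\xi_2,\ldots$ for which $(\xi_i,f(\xi_i))$ is dense in the graph of $f$. Replace $\hat X$ by the $\xi_i$, $i\le k$, that minimizes $s(\xi_i-\hat X)^2+|f(\xi_i)-f(\hat X)|$. By dominated convergence, these finite-valued estimates approximate $(V,f(\hat X))$ in $L^2\times L^1$. The functionals $J$, $D$ and $\mathcal P$ are continuous in this topology.

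**(P4)** Two estimates can be mixed using $U$. Both $J(\cdot\,;T,a)$ and $D$ are affine under mixing.

Parts (a)–(c) follow from three lemmas, proved under Assumption 1 in Appendices E, F and C respectively.

**Lemma 2 (Lower bound).** *Fix $T\ge\sigma_0^2$, a profile $a$ (not necessarily in $\mathcal A$), $\kappa\in\mathbb R$, a bounded Borel function $\psi$ and $\epsilon>0$. There is $\delta>0$ such that, w.h.p., every $\boldsymbol\xi$ in the shell $|D_n(\boldsymbol\xi)-T|\le\delta$ satisfies*
$$\frac{H(\boldsymbol\xi)}n+\frac1n\sum_j\psi(x_j,s_j,\xi_j)\ge\inf_{\hat X}\Big\{J(\hat X;T,a)+\mathbf E\psi(x,s,\hat X)+\kappa(D(\hat X)-T)\Big\}-\epsilon .$$

**Lemma 3 (Upper bound).**

*(i) For each $\hat X$ and $\epsilon>0$, w.h.p. some $\boldsymbol\xi$ satisfies $H(\boldsymbol\xi)/n\le\mathcal P(\hat X)+\epsilon$ and $|D_n(\boldsymbol\xi)-D(\hat X)|\le\epsilon$.*

*(ii) If $\mathcal P(\hat X_k)\to\mathcal E_*$ and $D(\hat X_k)\to T$, then $\inf J(\cdot\,;T,a)\ge\mathcal E_*$ for some $a\in\mathcal A$.*

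**Lemma 4 (Scalar minimization).** *For $T=\sigma^2>0$ and a nonzero profile $a$, the functional $J(\cdot\,;T,a)$ has a unique minimizer. It has the form (7), and $z$ has a conditional density. Every minimizing sequence converges to it in the topology of (P3).*

*Proof of Theorem 1(a)–(c):* By (P1), (P4), Fan's minimax theorem [26] and then (P2),
$$\max_{a\in\mathcal A,\,|\kappa|\le L+1}\ \inf_{\hat X}\{J+\kappa(D-T)\}\ \ge\ \mathcal E(T):=\inf_{\hat X}\{\mathcal P(\hat X)+|D(\hat X)-T|\}\ \ge\ \mathcal E_*. \tag{9}$$
Cover $[\sigma_0^2,C]$ by finitely many of the shells in Lemma 2. For all $C$ and $\epsilon>0$, we get
$$\inf\{H(\boldsymbol\xi)/n:D_n(\boldsymbol\xi)\le C\}\ge\mathcal E_*-\epsilon\quad\text{w.h.p.} \tag{10}$$
With Assumption 2 and Lemma 3(i), this proves (a).

Now let $\mathcal P(\hat X_k)\to\mathcal E_*$ and $D(\hat X_k)\to T$. Such a sequence exists exactly when $\mathcal E(T)=\mathcal E_*$. Take $a$ from Lemma 3(ii). It is nonzero by Assumption 3, since $\inf J(\cdot\,;T,0)=\inf f$.

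By (P2), $J(\hat X_k;T,a)\le\mathcal E_*+o(1)$. So $\min J(\cdot\,;T,a)=\mathcal E_*$, and $\hat X_k$ converges to the minimizer $\hat X_T$ of Lemma 4. It follows that $D(\hat X_T)=T$, that $\hat X_T\in\mathcal M$, and that $a$ is its profile. The same $a$ works for every such sequence, including constant ones. This proves (c) and uniqueness given $D$. It also shows that $\{\hat X\in\mathcal M:D(\hat X)\le C\}$ is compact.

For (b), let $\psi$ be a bounded continuous function of $(x,s,\xi,f(\xi))$. By Lemma 4,
$$\inf\{J(\cdot\,;T,a)+\lambda\mathbf E\psi\}=\mathcal E_*+\lambda\int\psi\,d\pi(\hat X_T)+o(\lambda).$$
Apply Lemma 2 with $\kappa=0$, test functions $\pm\lambda\psi$ and $\epsilon=\lambda^2$, and recall that $H(\hat{\mathbf x})/n\to\mathcal E_*$. W.h.p., if $\hat{\mathbf x}$ lies in a thin enough shell around $T$, then $\int\psi\,d\pi_n$ is as close as desired to $\int\psi\,d\pi(\hat X_T)$.

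If instead $\mathcal E(T)>\mathcal E_*$, then by (9) a shell around $T$ w.h.p. does not contain $\hat{\mathbf x}$. A finite cover of $[\sigma_0^2,C_0]$, for each finite family of test functions, shows that $\mathcal M\neq\emptyset$ and proves (b). ∎

## Appendix C. Minimization of the Scalar Functional

For a nonzero profile, change time by
$$p(t)=T\int_0^ta^2,\qquad P=p(1),\qquad \alpha(p(t))=a(t),\qquad b_{p(t)}=\sqrt T\int_0^ta\,dW .$$
Then $b$ is a standard Brownian motion. Since $d\alpha/dp=-(1/a)'/T$, the function $\alpha$ is positive, continuous, nondecreasing and convex. Conversely, every such $\alpha$ arises from a profile, with $T=\int_0^P\alpha^{-2}dp$. In the new time, with $r(p)=\mathbf E(V-M_p)^2$,
$$
\begin{aligned}
J={}&\mathbf Ef(\hat X)+\frac{\alpha(0)}2\mathbf EV^2+\frac12\int_0^Pr\,d\alpha-\mathbf E[Vb_P]\\
&+\frac1{2\beta}\Big[\sigma_0^2\alpha(0)+\int_0^P\Big(\frac1\alpha-\gamma\Big)dp\Big].
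\end{aligned}\tag{11}
$$

*Proof of Lemma 4:* In Steps 1–3 the type is fixed, and constants may depend on it. Let $c(v)=f(x+v/\sqrt s)+\alpha(P)v^2/2$, with $f=\infty$ off $\mathcal X$. Define
$$F(p,h)=\sup_V\mathbf E\Big[V(h+b_P-b_p)-c(V)+\frac12\int_p^PM^2d\alpha\Big],$$
where $V$ depends on the increments of $b$ after time $p$. Minimizing $J$ amounts to attaining $F(0,0)$.

The quadratic terms total at most $-\alpha(0)\mathbf EV^2/2$. So $|F|\le C(1+h^2)$, and the supremum can be restricted to $\mathbf EV^2\le C(1+h^2)$. The function $F$ is convex in $h$, and its subgradients therefore grow at most linearly.

*Step 1: Regularity.* Fix $p_1<p_2<P$. For $p,\tilde p\le p_1$, transport $V$ by the affine time change $[p,p_2]\to[\tilde p,p_2]$ and Brownian scaling. This preserves the law of $V$. Since $\alpha$ is Lipschitz on $[0,p_2]$, we get
$$|F(p,h)-F(\tilde p,h)|\le C|p-\tilde p|(1+h^2).$$
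Dropping $\int_p^{p+\delta}M^2d\alpha\ge0$ gives $F(p,h)\ge\mathbf EF(p+\delta,h+\sqrt\delta N)$. Hence
$$\mathbf E\big[F(p,h+\sqrt\delta N)+F(p,h-\sqrt\delta N)-2F(p,h)\big]\le C\delta(1+h^2).$$
By convexity, the left side is at least $\Pr(|N|\ge1)$ times the second difference at scale $\sqrt\delta$. So $F_h$ exists and is Lipschitz in $h$ on compact subsets of $[0,P)\times\mathbb R$.

*Step 2: The diffusion.* For every continuous path $b$, the equation
$$Y_p=b_p+\int_0^pF_h(p',Y_{p'})\,d\alpha(p') \tag{12}$$
has a unique solution on $[0,P)$. By linear growth it extends continuously to $P$.

Fix $\delta\in(0,P]$ and put $N=(b_P-b_{P-\delta})/\sqrt\delta$. Let $\mathcal G_\delta$ be generated by the type, the path up to $P-\delta$, and the Brownian bridge on $[P-\delta,P]$. Then $N$ is independent of $\mathcal G_\delta$. Since $F_h$ is nondecreasing in $h$, comparison in (12) shows that
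$$\text{given }\mathcal G_\delta,\quad Y_P-\sqrt\delta N\ \text{ is nondecreasing in }N. \tag{13}$$
In particular, $Y_P$ has a density.

*Step 3: Nearly optimal estimates.* Let $V$ be $\epsilon$-optimal for $F(0,0)$. Put $Y^V_p=b_p+\int_0^pM\,d\alpha$ and
$$\ell_p(h)=\mathbf E\Big[V(h+b_P-b_p)-c(V)+\frac12\int_p^PM^2d\alpha\ \Big|\ \mathcal F_p\Big].$$
This is an affine minorant of $F(p,\cdot)$ with slope $M_p$. The value of $V$ equals
$$\mathbf E\ell_p(Y_p^V)-\frac12\mathbf E\int_0^pM^2d\alpha .$$
Choose $\tilde V$ that nearly attains $F(p,Y^V_p)$ given $\mathcal F_p$, and use $\tilde M^2\ge2M\tilde M-M^2$ on $[0,p]$. This gives
$$F(0,0)\ge\mathbf EF(p,Y_p^V)-\frac12\mathbf E\int_0^pM^2d\alpha .$$
Therefore
$$\mathbf E[F(p,Y_p^V)-\ell_p(Y_p^V)]\le\epsilon\qquad(0\le p\le P). \tag{14}$$

Let $\epsilon\to0$. For each $p<P$, (14) implies $M_p-F_h(p,Y_p^V)\to0$ in probability, and these differences are bounded in $L^2$. By Gronwall's inequality after localization, $Y^V\to Y$ in probability, uniformly on each $[0,p_1]$. The remaining drift is $O(\alpha(P)-\alpha(p_1))$ in $L^2$, so $Y_P^V\to Y_P$ as well.

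The convex function $\Psi(h)=F(P,h)=\max_v[vh-c(v)]$ is almost surely differentiable at $Y_P$. So (14) at $p=P$ gives $V\to V_*:=\Psi'(Y_P)$ in probability.

*Step 4: Conclusion.* Any minimizing sequence for $J$ has a subsequence that is minimizing for almost every type. It therefore converges to $V_*$ in probability and, being bounded, weakly in $L^2$. By Fatou's lemma and weak lower semicontinuity, $V_*$ is a minimizer, and both $\mathbf Ef$ and $\|V\|_a$ converge.

Since $\|\cdot\|_a$ is an equivalent Hilbert norm, $V$ converges in $L^2$. Lower semicontinuity of $f$ and convergence of the means give convergence of $f(\hat X)$ in $L^1$. Finally, $Y^{V_*}=Y$, and completing the square gives
$$\Psi'(h)=\sqrt s\,\big[\eta(x+\gamma_ph/\sqrt s;\gamma_p/s)-x\big]. \tag{15}$$
This is (7), with $z=x+\gamma_pY_P/\sqrt s$. ∎

## Appendix D. Reduction to Gaussian Matrices

**Lemma 5.** *Let $\mathcal V_n$ be nonempty deterministic subsets of the ball of radius $C\sqrt n$, and let $c_n:\mathcal V_n\to\mathbb R$ be deterministic and bounded below. Then*
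$$\inf_{\mathbf v\in\mathcal V_n}\Big[\frac1{2\gamma}\|\mathbf w-\mathbf A\mathbf v\|^2+c_n(\mathbf v)\Big]$$
*differs by $o(n)$, in probability, from its expectation for Gaussian $\mathbf A$.*

*Proof:* W.h.p., moving $\mathbf v$ by $\epsilon\sqrt n$, or $\mathbf A$ by $\epsilon$ in operator norm, changes the quadratic term by $O(\epsilon n)$. By truncation and [24], we may assume that $\sqrt mA_{ij}$ is bounded or Gaussian. Keeping one near-minimizer of $c_n$ in each cell of diameter $\epsilon\sqrt n$, we may also assume $|\mathcal V_n|\le(C/\epsilon)^n$. Fix $u\ge\epsilon^{-1}\log(C/\epsilon)$.

For each $\mathbf v$, the set $I=\{j:|v_j|>B\}$ has at most $C^2n/B^2$ elements. Round $\mathbf v_I$ to a point $\mathbf d$ of an $\epsilon\sqrt n$-net. The number of classes $(I,\mathbf d)$ is at most $e^{c(B)n}$, where $c(B)\to0$ as $B\to\infty$.

Let $\Lambda$ be the free energy of one class. By (R1), its martingale differences with respect to the rows are conditionally subexponential, with constants independent of $B$. Thus $\Pr(|\Lambda-\mathbf E\Lambda|>\epsilon n)\le2e^{-cn}$. For large $B$, a union bound covers all classes. It remains to compare the means.

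Replace the entries in the columns outside $I$ by Gaussians, one at a time. The third derivative of $\Lambda$ in such an entry of row $i$ is at most $C_{u,B}\langle1+|\rho_i|^3\rangle$. Its moments are bounded by (R2). Taylor expansion gives a total error of $O(nm\cdot m^{-3/2})=O(\sqrt n)$.

By rotation invariance, the conditional mean of $\Lambda$ now depends on $\mathbf w-\mathbf A_I\mathbf d$ only through its norm. The squared norm is a sum of $m$ i.i.d. terms, with mean $m\sigma_0^2+\|\mathbf d\|^2$ and variance $O(n)$, for either entry law. So the two norms differ by $O(1)$ in $L^2$, and the two values of $\mathbf E\Lambda$ differ by $O(\sqrt n)$.

For both entry laws, the infimum is thus w.h.p. within $O(\epsilon n)$ of the same deterministic number. After subtracting $\inf c_n$ and dividing by $n$, it is uniformly integrable. Let $\epsilon\to0$. ∎

## Appendix E. Proof of the Lower Bound

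In the next two lemmas, $\mu$ is finitely supported in $[0,T]$ and $\Gamma>0$ is any function with $\Gamma'=-\zeta$. Put $p(t)=\int_0^t\Gamma^{-2}$, $P=p(T)$ and $a(t)=1/\Gamma(Tt)$.

**Lemma 6.** *Suppose $\mu(\{0\})>0$. For any law $\tilde\mu$ on $[0,T]$ and any coupling of $t\sim\mu$ with $\tilde t\sim\tilde\mu$,*
$$\int_0^T\frac1{\Gamma_{\tilde\mu}}+u\big(PT-\mathbf E[p(t)\tilde t\,]\big)\ \ge\ \int_0^T\frac1\Gamma-\gamma P+\frac T{\Gamma(T)}. \tag{16}$$

*Proof:* By rearrangement, it suffices to treat the monotone coupling. By continuity, we may take $\tilde\mu$ finitely supported with an atom at $0$. Choose common levels $0=\zeta_0<\zeta_1<\dots<\zeta_k=u$ so that $(t,\tilde t)=(t_l,\tilde t_l)$ with probability $(\zeta_{l+1}-\zeta_l)/u$ for $0\le l<k$. Here $t_0=\tilde t_0=0$. Set $t_k=\tilde t_k=T$.

Join these points by segments, and let $\zeta=\zeta_l$ on the $l$th segment. Along this path write $\Gamma=\Gamma(t)$ and $\tilde\Gamma=\Gamma_{\tilde\mu}(\tilde t)$. Then
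$$d\Gamma=-\zeta\,dt,\qquad d\tilde\Gamma=-\zeta\,d\tilde t,\qquad d(1/\Gamma)=\zeta\,dp .$$
Summation and integration by parts give
$$u(PT-\mathbf E[p(t)\tilde t\,])=\int\zeta\,d(p\tilde t)=\int\frac{\tilde\Gamma}{\Gamma^2}dt-\gamma P+\frac T{\Gamma(T)}-\int\frac{d\tilde t}\Gamma .$$
Put $y=\tilde\Gamma/\Gamma$ and $G(y)=y-1-\log y$. The left side of (16) minus the right side is
$$\int(y-1)\Big(\frac{dt}\Gamma-\frac{d\tilde t}{\tilde\Gamma}\Big)=\int\frac{dG(y)}\zeta=\frac1{\zeta_1}\Big[\sum_{l=1}^k\nu_lG(y_l)-G(y_0)\Big].$$
Here $\nu_l=\zeta_1(1/\zeta_l-1/\zeta_{l+1})$, with $1/\zeta_{k+1}=0$, is a probability vector.

Next, $\int d(\tilde\Gamma-\Gamma)/\zeta=\int(dt-d\tilde t)=0$. The same summation turns this identity into
$$y_0-1=\sum_{l=1}^k\nu_l\frac{\Gamma(t_l)}{\Gamma(0)}(y_l-1).$$
The ratios $\Gamma(t_l)/\Gamma(0)$ lie in $(0,1]$, and $G$ is convex and nonnegative with $G(1)=0$. Jensen's inequality gives $G(y_0)\le\sum_l\nu_lG(y_l)$. ∎

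**Lemma 7.** *Let $\Psi(h)=\max_{(v,c)}[vh-c-a(1)v^2/2]$, with the maximum over a finite set of pairs. Then*
$$-\mathcal R_p[\Psi]=\inf\Big\{\mathbf Ec+\frac12\|V\|_a^2-\sqrt T\,\mathbf E\Big[V\int a\,dW\Big]\Big\},$$
*where the infimum is over $W$-measurable pairs $(V,c)$ with values in that set.*

*Proof:* Use the time variable of Appendix C, in which $d\alpha=\zeta\,dp$. For smooth Lipschitz terminal data, the recursion solves $F_p+\frac12(F_{hh}+\zeta F_h^2)=0$. As in [20], Itô's formula gives
$$\mathcal R_p[\Psi]=\sup_{g\text{ adapted}}\mathbf E\Big[\Psi\Big(b_P+\int g\,d\alpha\Big)-\frac12\int g^2d\alpha\Big].$$
This extends to our $\Psi$ by uniform approximation. Write $\Psi$ as a maximum and optimize over $g$ first. The optimum is $g=M$. ∎

*Proof of Lemma 2:*

*Step 1: Reductions.* For small $\epsilon'>0$, there is a profile $\tilde a$ with $a+\epsilon'\le\tilde a\le a+C\epsilon'$ whose reciprocal is piecewise linear and strictly decreasing. Uniformly in $\hat X$,
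$$J(\hat X;T,\tilde a)-J(\hat X;T,a)\ge\frac{\epsilon'}2\mathbf EV^2-C\epsilon'(1+\|V\|_2)\ge-C'\epsilon'.$$
So we may assume that $\Gamma(t)=1/a(t/T)$ has this form.

Condition on the pairs $(x_j,s_j)$ and absorb $\psi$ into $f$. By Lemma 5, it suffices to bound the expected infimum over the shell for Gaussian $\mathbf A$. At cost $O(\epsilon n)$, replace the shell by a subset $\mathcal N$ of at most $(C/\epsilon)^n$ points. Take $u$ larger than both $\epsilon^{-1}\log(C/\epsilon)$ and $\max|\Gamma'|$. Define $\mu$ by $u\mu([0,t])=-\Gamma'(t+)$ for $t<T$. It has atoms at $0$ and $T$.

Put $\bar{\mathbf v}=(\sigma_0\sqrt m,\mathbf v)$ and $\mathbf e=\bar{\mathbf v}/\|\bar{\mathbf v}\|$. The entries of the residual are independent Gaussian processes with covariance $\bar{\mathbf v}\cdot\bar{\mathbf v}'/m$. At cost $O(\delta n)$, rescale them to processes $\rho_i$ with covariance $Q=T\,\mathbf e\cdot\mathbf e'$.

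*Step 2: Interpolation.* Take the cascade for $\mu$, with leaves $\omega$. Let $\mathbf h(\omega)$ consist of $n+1$ independent fields with covariance $p$. On pairs $(\omega,\boldsymbol\xi)$, weighted by the cascade, use the energy
$$\sum_{i\le\mathrm{Poisson}(\lambda m)}\frac{\rho_i^2}{2\gamma}+\sum_jf(\xi_j)-\sqrt{1-\lambda}\ \mathbf h(\omega)\cdot\bar{\mathbf v},$$
and add the perturbation of Fact 1.

The concentration hypothesis of Fact 1 holds. Averaging over the cascade and $\mathbf h$ changes $\Lambda$ by $O(1)$ in $L^1$, by Fact 3. The rows and their number contribute $O(\sqrt n)$, by (R1) and the Efron–Stein inequality. The perturbation contributes $O(n^{3/8})$.

Let $\varphi(\lambda)=\mathbf E\Lambda$. Poisson differentiation and Gaussian integration by parts give
$$\frac{\varphi'(\lambda)}m=-\frac1u\mathbf E\log\langle e^{-u\rho^2/(2\gamma)}\rangle+\frac u2\big(PT-\mathbf E\langle p(t_{12})Q_{12}\rangle\big)+O(u\delta),$$
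where $\rho$ is a fresh row. By Fact 3, $t_{12}$ has law $\mu$.

Fix $\lambda$. Choose perturbation parameters as in Fact 1, with $c_n=-\varphi'(\lambda)/m$, and pass to a subsequence on which the overlaps converge in law. Let $\tilde\mu$ be the limiting law of $Q_{12}$. By Fact 2 and Lemma 1, the first term tends to $\frac12\int\Gamma_{\tilde\mu}^{-1}$. Lemma 6 therefore bounds the lower limit of the averaged derivative. The derivative is bounded, so Fatou's lemma yields
$$\varphi(1)\ge\varphi(0)+\frac{mT}2\Big[\int_0^1(a-\gamma a^2)\,dt+a(1)\Big]-O(u\delta n)-o(n). \tag{17}$$

*Step 3: Endpoints.* By (R1), the expected minimum is at least $\varphi(1)-o(n)$. At the other end,
$$\varphi(0)\ge-\mathcal R_p\Big[\max_{\mathcal N}\Big(\mathbf h\cdot\bar{\mathbf v}-\sum_jf(\xi_j)\Big)\Big]-\epsilon n-o(n).$$
Inside the maximum, subtract $\frac12a(1)(\|\bar{\mathbf v}\|^2-mT)+n\kappa(D_n-T)$, which is $O(\delta n)$ on the shell. Then enlarge $\mathcal N$ to the product of its coordinate projections.

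The recursion splits over coordinates, and Lemma 7 applies to each. The constant $-mTa(1)/2$ cancels the last term in the bracket of (17). The noise coordinate contributes $m\sigma_0^2a(0)/2$. Coordinate $j$ contributes at least the infimum, given $(x,s)=(x_j,s_j)$, of
$$\mathbf Ef(\hat X)+\frac12\|V\|_a^2-\sqrt T\,\mathbf E\Big[V\int a\,dW\Big]+\kappa(\sigma_0^2+\beta\mathbf EV^2-T).$$
These infima are i.i.d. and bounded above by an integrable variable. By selection from a countable dense family, their mean is the unconditional infimum. If it is $-\infty$, there is nothing to prove. Otherwise apply the law of large numbers, and choose $\delta$ with $u\delta\le\epsilon$. ∎

## Appendix F. Proof of the Upper Bound

**Lemma 8.** *Let $\mathbf A$ be Gaussian, let $\mathcal X_0\subseteq\mathcal X$ be finite, and let $\Pi(t)=K(t-T_0)^2$ with $K>0$. The variable*
$$\min_{\mathcal X_0^n}\,[H/n+\Pi(D_n)]$$
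*differs from its mean by $o(1)$ in probability. Let $\mathcal E_\Pi$ be the upper limit of that mean. There are $T\ge\sigma_0^2$ and $a\in\mathcal A$ such that*
$$\Pi(T)\le\mathcal E_\Pi-\mathcal E_* \tag{18}$$
*and, for every $\mathcal X_0$-valued $\hat X$,*
$$\mathcal E_\Pi\le J(\hat X;T,a)+\Pi(T)+\Pi'(T)(D(\hat X)-T). \tag{19}$$

*Proof:*

*Step 1: Reductions.* Clip each $v_j$, and likewise $V$, to $[-B,B]$. Take a $\mathrm{Poisson}(n/\beta)$ number of independent Gaussian rows with covariance
$$Q(\boldsymbol\xi,\boldsymbol\xi')=\sigma_0^2+\beta\,\mathbf v\cdot\mathbf v'/n .$$
Let $\Lambda_n$ be the free energy of
$$\sum_i\frac{\rho_i^2}{2\gamma}+\sum_jf(\xi_j)+n\Pi(Q(\boldsymbol\xi,\boldsymbol\xi)),$$
perturbed as in Fact 1. We take $\mathbf e$ to be the direction of $(\sigma_0\sqrt{n/\beta},\mathbf v)$, and $Y=Q(\boldsymbol\xi,\boldsymbol\xi)$.

For large $n$, the $L^1$ distance between $\Lambda_n/n$ and the minimum in the lemma is bounded by a quantity that vanishes as $B,u\to\infty$. It suffices to prove the claims up to such errors. Indeed, (18) keeps $T$ bounded, and (P1) lets us pass to a limit of $(T,a)$.

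Given the pairs $(x_j,s_j)$, concentration at scale $\sqrt n$ follows as in Appendix E. Changing one pair changes $Q$ uniformly by $O(1/n)$. By Gaussian interpolation and (R2), this changes the conditional mean of $\Lambda_n$ by $O(1)$. Hence $\mathbf E|\Lambda_n-\mathbf E\Lambda_n|=O(\sqrt n)$.

*Step 2: A reference system.* Let $\Lambda_n^\circ$ be the free energy of the same $n$-coordinate system with row covariance $\sigma_0^2+\beta\,\mathbf v\cdot\mathbf v'/(n+1)$. It concentrates in the same way. Brackets now refer to this system.

The increments $\mathbf E(\Lambda_{n+1}-\Lambda_n)$ are bounded uniformly in $\theta$, by the estimates in Step 4. By Fact 1, we can choose a subsequence and perturbation parameters along which:

- the increments converge to a number at least $\limsup\mathbf E\Lambda_n/n$;
- $Q_{11}$ converges in probability to a constant $T$;
- the array $(Q_{ll'})$ converges to one satisfying the Ghirlanda–Guerra identities.

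Let $\mu$ be the limiting law of $Q_{12}$. Fact 2, applied to $Q-\sigma_0^2$, shows that $\mu$ is supported in $[\sigma_0^2,T]$. Write $\Gamma=\Gamma_\mu$, $p=p_\mu$, $P=p(T)$ and $a(t)=1/\Gamma(Tt)$. Then $a\in\mathcal A$ and $a(1)=1/\gamma$.

By Jensen's inequality, deleting the penalty lowers $\Lambda_n^\circ$ by at least $n\langle\Pi(Q_{11})\rangle$. Together with (10), this gives (18).

*Step 3: Residual overlaps.* Put
$$\Sigma_{ll'}=\frac{\beta}{\gamma^2(n+1)}\sum_i\rho_i(\boldsymbol\xi^l)\rho_i(\boldsymbol\xi^{l'}).$$
For continuous $\phi$, the Poisson size-bias identity expresses $\mathbf E\langle\Sigma_{12}\phi(Q_{12})\rangle$, up to $o(1)$, as the mean of $\gamma^{-2}\rho^1\rho^2\phi(Q_{12})$ after tilting by one fresh row $\rho$. Likewise, $\mathbf E\langle\Sigma_{12}^2\rangle$ is expressed using two fresh rows. Uniform integrability follows from (R2).

On a cascade, two tilted rows are independent given $t_{12}$, by Fact 3. Fact 2 and Lemma 1 thus give the limits $\int p\phi\,d\mu$ and $\int p^2d\mu$. Taking $\phi=p$, and repeating the argument with one replica, we obtain
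$$\mathbf E\langle(\Sigma_{12}-p(Q_{12}))^2\rangle\to0,\qquad\mathbf E\langle(\Sigma_{11}-P)^2\rangle\to0. \tag{20}$$

*Step 4: The increment.* By (R2), $\mathbf E\langle e^{c\Sigma_{11}}\rangle$ stays bounded as $n\to\infty$ for every fixed $c$, uniformly in $\theta$. With (R1), this bounds the increments and gives the uniform integrability needed below.

The system with $n+1$ coordinates is obtained from the reference system by four changes.

1. A new coordinate $\xi$, with clipped error $v$, adds $f(\xi)-vh+(1+o(1))v^2/(2\gamma)$ to the energy. The field $h$ is conditionally Gaussian with covariance $\Sigma$.
2. The penalty increases by $\Pi(T)+\Pi'(T)(\sigma_0^2+\beta v^2-T)+o(1)$.
3. A $\mathrm{Poisson}(1/\beta)$ number of fresh rows, with covariance $Q+O(1/n)$, is added.
4. The covariance of the perturbation and its $\theta_0$ term change uniformly by $O(n^{-1/4})$. This has no effect in the limit.

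Apply (20), Facts 2 and 3, and Lemmas 1 and 7, bounding the sum over $\xi$ below by its largest term. For every $\mathcal X_0$-valued $\hat X$, this gives
$$
\begin{aligned}
\limsup\mathbf E(\Lambda_{n+1}-\Lambda_n^\circ)\le{}&\mathbf Ef(\hat X)+\frac12\|V\|_a^2-\sqrt T\,\mathbf E\Big[V\int a\,dW\Big]+\frac T{2\beta}\int_0^1a\,dt\\
&+\Pi(T)+\Pi'(T)(D(\hat X)-T).
\end{aligned}
$$

The system with $n$ coordinates is obtained by adding to each reference row an independent process with covariance $(Q-\sigma_0^2)/(n+1)$. The energy gains a Gaussian field with covariance $\Sigma_{ll'}(Q_{ll'}-\sigma_0^2)/\beta$, and a nonnegative term tending to $(T-\sigma_0^2)/(2\beta\gamma)$. Fact 3 for a linear $\Psi$ gives
$$
\begin{aligned}
\lim\mathbf E(\Lambda_n^\circ-\Lambda_n)&=\frac1{2\beta}\int_0^T\zeta\,d\big[p(t)(t-\sigma_0^2)\big]-\frac{T-\sigma_0^2}{2\beta\gamma}\\
&=\frac{\sigma_0^2a(0)-\gamma P}{2\beta}.
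\end{aligned}
$$
The last step integrates by parts, using $\zeta\,dt=-d\Gamma$ and $\zeta\,dp=d(1/\Gamma)$. Since $P=T\int_0^1a^2dt$, adding the two displays gives (19). ∎

*Proof of Lemma 3:* By (P3), we may take $\hat X$ in (i) to be finite-valued. With $T_0=D(\hat X)$, (19) and (P2) give
$$\mathcal E_\Pi\le\mathcal P(\hat X)+L|T-T_0|-K(T-T_0)^2\le\mathcal P(\hat X)+\frac{L^2}{4K}.$$
As $\mathcal E_\Pi$ is nondecreasing in $K$, it follows that $\mathcal E_\Pi\le\mathcal P(\hat X)$ for every $K$. Concentration and Lemma 5 turn this into a bound w.h.p. for general $\mathbf A$. Since $H\ge0$, taking $K$ large proves (i).

For (ii), use (P3) to let $\hat X_k$ take values in finite sets $\mathcal X_k$ increasing to $\{\xi_1,\xi_2,\ldots\}$. Apply Lemma 8 on $\mathcal X_k$ with $\Pi_k(t)=(t-D(\hat X_k))^2$, obtaining $(T_k,a_k)$.

We have $\mathcal E_*\le\mathcal E_{\Pi_k}\le\mathcal P(\hat X_k)$. So (18) gives $T_k\to T$ and $\Pi_k'(T_k)\to0$. Let $a$ be a limit point of $a_k$. By (19), $J(\hat X;T,a)\ge\mathcal E_*$ for every $\hat X$ with values in some $\mathcal X_k$. By (P3), this holds for all $\hat X$. ∎

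## Appendix G. Proof of the Fixed-Point Equations

Let $\hat X\in\mathcal M$ have profile $a$, and put $T=D(\hat X)$. Equation (3a) is the identity $\sigma^2=D(\hat X)$. To prove (3b) and (4), we vary the profile near its endpoint, using the notation of Appendix C.

*Step 1: First variations.* Lemma 3(i) and Lemma 2 with $\kappa=\psi=0$ give
$$\inf J(\cdot\,;T,\tilde a)\le\mathcal E_*\quad\text{for every profile }\tilde a, \tag{21}$$
including profiles outside $\mathcal A$. Put $p_0=P-\delta$, and consider two variations that preserve convexity of $\alpha$.

1. Add $\epsilon(p-p_0)_+$, with $\epsilon>0$.
2. Dilate the graph of $\alpha$ over $[p_0,P]$ by the factor $1+\epsilon$ about $(p_0,\alpha(p_0))$, with $\epsilon$ of either sign. Transport estimates by Brownian scaling on this interval.

In each case, also add a constant $k=O(\epsilon)$ to $\alpha$ so that $\int\alpha^{-2}dp=T$ is preserved. By (11), the varied functional is
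$$J+\epsilon J_1+\frac{k}{2\beta}(D-T)+O\big(\epsilon^2(1+\mathbf EV^2)\big),$$
where $J_1$ is continuous in $V\in L^2$.

The minimizers of the varied functionals form a minimizing sequence for $J$, so they converge to $\hat X$ by Lemma 4. Since $D(\hat X)=T$, the varied minimum is at least $\mathcal E_*+\epsilon J_1(\hat X)+o(\epsilon)$. Comparing with (21), the two variations give
$$\beta\int_{p_0}^Pr\,dp\le\int_{p_0}^P\frac{p-p_0}{\alpha^2}\,dp, \tag{22}$$
$$\beta\,\mathbf E[V(b_P-b_{p_0})]=\beta\int_{p_0}^Pr\,d\alpha+\int_{p_0}^P\Big(\frac1\alpha-\gamma-\frac{\alpha-\alpha(p_0)}{\alpha^2}\Big)dp. \tag{23}$$
Since $r$ is nonincreasing, (22) with $2\delta$ in place of $\delta$ yields
$$r(P-\delta)\le\frac{2\delta}{\beta\alpha(0)^2}\qquad(\delta\le P/2). \tag{24}$$
Thus $\int_{p_0}^Pr\,d\alpha=o(\delta)$. With $N=(b_P-b_{p_0})/\sqrt\delta$, equation (23) becomes
$$\beta\,\mathbf E[VN]/\sqrt\delta\to\gamma_p-\gamma. \tag{25}$$

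*Step 2: Identification of the limit.* Resample $b$ after time $p_0$, and mark the resulting variables by tildes. Then
$$\mathbf E(V-\tilde V)^2=2r(p_0),\qquad\mathbf E[(V-\tilde V)(N-\tilde N)]=2\mathbf E[VN],$$
and
$$Y_P-\tilde Y_P=\sqrt\delta(N-\tilde N)+\int_{p_0}^P(M-\tilde M)\,d\alpha .$$
By (24), the last integral is $o(\sqrt\delta)$ in $L^2$. Since $Y_P$ has a conditional density, the monotone function $\Psi'$ is almost surely differentiable at $Y_P$. Therefore
$$\frac{V-\tilde V}{\sqrt\delta}-\Psi''(Y_P)(N-\tilde N)\to0\quad\text{in probability}.$$

The variable $\Psi''(Y_P)$ is a limit in probability of $\mathcal F_{P-\delta}$-measurable variables. It is therefore asymptotically independent of $(N,\tilde N)$. Also, $(V-\tilde V)/\sqrt\delta$ is bounded in $L^2$. Uniform integrability and Fatou's lemma now give
$$\mathbf E[VN]/\sqrt\delta\to\mathbf E\Psi''(Y_P),\qquad\liminf_{\delta\to0}\frac{r(P-\delta)}\delta\ge\mathbf E\Psi''(Y_P)^2 .$$
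By (15), $\Psi''(Y_P)=\gamma_p\eta'(z;\gamma_p/s)$. So (25) is (3b). Dividing (22) by $\delta^2/2$ and letting $\delta\to0$ gives (4). ∎

## Appendix H. Proofs for the Applications

**Lemma 9.** *Let $V=\phi(x,s,\sigma W_1)$, where $\phi$ is nondecreasing and locally absolutely continuous in its last argument. Suppose $D(\hat X)=\sigma^2$, $\beta\mathbf E\phi'^2\le1$ and $\beta\mathbf E\phi'<1$. Then the profile of $\hat X$ is the constant $a_0=(1-\beta\mathbf E\phi')/\gamma$, and*
$$\mathcal P(\hat X)=\mathbf Ef(\hat X)+\frac{\gamma\sigma^2a_0^2}{2\beta}.$$

*Proof:* The Gaussian Poincaré inequality gives $\beta\mathbf E(V-M_t)^2\le\sigma^2(1-t)$. Hence
$$\beta\|V\|_a^2+\sigma_0^2a(0)\le\sigma^2\int a\,dt,$$
with equality for constant $a$. Gaussian integration by parts gives $\mathbf E[V\int a\,dW]=\sigma\mathbf E\phi'\int a\,dt$. So
$$J\le\mathbf Ef(\hat X)+\frac{\gamma\sigma^2}{2\beta}\int(2a_0a-a^2)\,dt .$$
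The right side is largest at $a=a_0$, where equality holds. ∎

*Proof of Proposition 1:* Comparison with a constant vector shows that $H(\hat{\mathbf x})=O(n)$ w.h.p. Hence the error vector of $\hat{\mathbf x}$ satisfies $\|\mathbf A\mathbf v\|=O(\sqrt n)$. This proves (ii).

For (i), fix a unit vector $\mathbf d$. Then $\|\mathbf A\mathbf d\|^2$ is an average of i.i.d. nonnegative variables with mean one and bounded second moment. So $\Pr(\|\mathbf A\mathbf d\|^2\le1/2)\le e^{-cm}$. By a net argument, for some $\delta>0$, w.h.p. $\|\mathbf A\mathbf d\|\ge\|\mathbf d\|/2$ for all $\delta n$-sparse $\mathbf d$.

For large $B$, at most $\delta n$ components satisfy $|\hat x_j|>B$. The part of $\mathbf v$ on the other components has norm $O(\sqrt n)$. The sparse lower bound gives the same for the remainder.

For (iii), we first show that $\mathcal E_*<1/\beta$, using the soft-threshold calibration of [27]. Let $\hat X$ be the soft threshold of $x+\sigma W_1/\sqrt s$ at level $\tau\sigma/\sqrt s$. Let $\operatorname{risk}(\nu,\tau)$ be the squared error of soft thresholding at $\tau$ for mean $\nu$ and unit noise. It is bounded in $\nu$ and nondecreasing in $|\nu|$. The equation $D(\hat X)=\sigma^2$ reads
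$$\sigma_0^2/\sigma^2+\beta\,\mathbf E\operatorname{risk}(\sqrt sx/\sigma,\tau)=1 .$$
As $\beta>1$, there is $\tau_0>0$ with $\beta\operatorname{risk}(0,\tau_0)=1$. For $\tau>\tau_0$ the equation has a unique root $\sigma(\tau)$, which is continuous and diverges as $\tau\downarrow\tau_0$.

The quantity $\beta\Pr(\hat X\ne0)$ tends to $0$ as $\tau\to\infty$. As $\tau\downarrow\tau_0$, it tends to
$$\beta\Pr(|N|>\tau_0)>\beta\,\mathbf E(|N|-\tau_0)_+^2=1 .$$
It therefore takes every value $1-\delta$ with $\delta>0$ small, while $\sigma$ stays bounded. By Lemma 9, for small $\delta$,
$$\beta\mathcal P(\hat X)=1-\delta+\frac{\sigma^2\delta^2}{2\gamma}<1 .$$

By Lemma 3(i), w.h.p. $\hat{\mathbf x}$ has at most $(1-\delta')m$ nonzero components, for some $\delta'>0$. For Gaussian $\mathbf A$ and unit $\mathbf d$, we have $\Pr(\|\mathbf A\mathbf d\|\le\epsilon)\le(C\epsilon)^m$. A union bound over a net of size $2^n(C/\epsilon)^{(1-\delta')m}$, with $\epsilon$ small, bounds $\mathbf A$ below on all vectors of this sparsity. Thus $\|\mathbf S^{1/2}\hat{\mathbf x}\|=O(\sqrt n)$, which proves (iii).

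Finally, suppose $f$ has $k$ minimizers as in the last claim and $\mathcal E_*=\min f$. By Lemma 3(i), some $\boldsymbol\xi$ has residual $o(\sqrt n)$ and all but $o(n)$ of its components within $o(1)$ of a minimizer. So for every $\epsilon>0$, w.h.p. $\mathbf w$ lies within $\epsilon\sqrt m$ of one of at most $(k+1)^n$ affine subspaces of dimension at most $m/2$. These subspaces are independent of $\mathbf w$. The event has probability at most $(k+1)^n(C\epsilon)^{m/2}$, a contradiction for small $\epsilon$. ∎

*Proof of Corollary 1:* A stable RS solution has a constant profile by Lemma 9. Conversely, let $\hat X\in\mathcal M$ have a constant profile. Theorem 1 gives (2), (3) and (4).

Expand $V$ in normalized Hermite polynomials of $W_1$, with coefficients $c_k(x,s)$. By (24),
$$\sum_k(1-t^k)\,\mathbf Ec_k^2=O(1-t),$$
so $\sum_kk\,\mathbf Ec_k^2<\infty$. For almost every type, $V$ thus lies in the Gaussian Sobolev space. Hence the monotone function $\eta$ is locally absolutely continuous.

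If $\mathcal E_*=\mathcal E_{\rm RS}$, then for each $\hat X\in\mathcal M$ the maximum of $J$ over constants equals its maximum over $\mathcal A$. So $\hat X$ has a constant profile and attains $\mathcal E_{\rm RS}$. Conversely, if a stable RS solution attains $\mathcal E_{\rm RS}$, Lemma 9 gives $\mathcal E_*\le\mathcal E_{\rm RS}$. ∎

*Proof of Corollary 2:* The assumptions hold by Proposition 1. Hard thresholding is discontinuous, so the first claims follow from Corollary 1.

By exchangeability, Theorem 1(b) and the compactness shown in Appendix B, every limit law is a mixture of laws of minimizers with $D\le C_0+1$. It suffices to prove (8) uniformly over these minimizers.

Their profiles satisfy $0<\mathcal E_*\le J(0;T,a)\le C\int a\,dt$. Since $a(t)\le\min\{1/\gamma,a(0)/(1-t)\}$, both $a(0)$ and $P$ are bounded below. So (24) gives $r(P-\delta)\le C\delta$ uniformly. As $\sqrt s|\hat X|$ never lies in $(0,\sqrt{2\gamma_p})$, we may assume $\tau\ge\sqrt{2\gamma_p}\ge\sqrt{2\gamma}$.

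Condition on $\mathcal G_\delta$. By (13), $\sqrt sz$ increases in $N$ with slope at least $\gamma\sqrt\delta$. Let $N_0$ be the point where it crosses $\tau$, and put $\chi=\Pr(N>|N_0|\mid\mathcal G_\delta)$.

For $N>N_0$ we have $\sqrt s\hat X\ge\tau$. For almost every $N<N_0$ we have $\hat X\le0$, since $\sqrt s\hat X$ puts no mass on $(0,\tau)$. The conditional variance of $V$ is therefore at least $\tau^2\chi/2$. Its mean is at most $r(P-\delta)$, so $\mathbf E\chi\le C\delta$.

Take $\ell=\log(1/\epsilon)$ and $\delta=\epsilon^2\ell/\gamma^2$. The event $\tau\le\sqrt s\hat X\le\tau+\epsilon$ forces $|N-N_0|\le\ell^{-1/2}$. If $|N_0|\le3\sqrt\ell$, this has conditional probability at most $C\chi$, by Mills' ratio. Otherwise its probability is at most $\Pr(|N|>2\sqrt\ell)\le2\epsilon^2$. Negative values are treated in the same way, which proves (8).

Under (2), the variable $\sqrt sz$ has a continuous positive density. The left side of (8) with $\tau=\sqrt{2\gamma_p}$ would then be at least $c\epsilon$, a contradiction. ∎
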